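\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem*{remark}{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Mod}{\mathrm{Mod}}

\begin{document}

\title{\textbf{Multiply fibered surface bundles}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for every $n\geq 1$ and every integer $m$ there is a closed $4$--manifold of signature $4m$ that fibers as a surface bundle over a surface in exactly $n$ ways. This answers Salter's question of whether a $4$--manifold of nonzero signature can fiber in three or more ways. We also construct $4$--manifolds of positive signature with arbitrarily many fiberings whose monodromies are injective and contain pseudo-Anosov elements. Both constructions use graphs of fixed--point-free surface homeomorphisms.
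\end{abstract}

\section{Introduction}

A closed hyperbolic $3$--manifold that fibers over the circle in two ways does so in infinitely many, and W.~Thurston's norm \cite{Thurston} organizes all of them. One dimension up there is no such theory.

By a \emph{fibering} of a closed $4$--manifold $E$ we mean a smooth bundle $E\to C$ whose base and fiber are closed connected orientable surfaces of genus at least two. As in \cite{Salter,Chen}, two fiberings are regarded as the same if they have the same fiber subgroup in $\pi_1(E)$. F.~E.~A.~Johnson \cite{Johnson} proved that $E$ has only finitely many fiberings. A product of surfaces has two, and so do the complex surfaces of positive signature built by M.~Atiyah \cite{Atiyah} and K.~Kodaira \cite{Kodaira}.

The first manifolds with more than two fiberings are due to N.~Salter \cite{Salter}, who produced at least $2^k$ of them for any $k$. His examples differ from those of Atiyah and Kodaira in two basic ways: their signatures vanish, and their monodromies preserve a multicurve in the fiber. This led him to the following question. Its first half is also a question of F.~Catanese \cite{Catanese}.

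\begin{question}[Salter \cite{Salter}]\label{Q:salter}
Can a complex surface have three or more fiberings? Can a $4$--manifold of nonzero signature have three or more fiberings?
\end{question}

We answer the second half, and in fact determine which signatures occur with which numbers of fiberings. The signature of a fibered manifold is divisible by four, by a theorem of W.~Meyer \cite{Meyer}. There is no other constraint.

\begin{theorem}[Any number of fiberings]\label{T:exact}
For all integers $n\geq 1$ and $m$, there is a closed oriented smooth $4$--manifold of signature $4m$ with exactly $n$ fiberings.
\end{theorem}

As far as we know, no manifold with exactly three fiberings was known, of any signature.

The monodromies in Theorem~\ref{T:exact} are still reducible. H.~Shiga \cite{Shiga} proved that this never happens for a nonisotrivial holomorphic family. One might therefore hope to answer the first half of Question~\ref{Q:salter} negatively by showing that irreducible monodromy and positive signature together allow at most two fiberings. They do not.

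\begin{theorem}[Pseudo-Anosov monodromy]\label{T:pA}
For every $n$ there is a closed oriented smooth $4$--manifold of positive signature with $n$ distinct fiberings, each of whose monodromy representations is injective and has a pseudo-Anosov mapping class in its image.
\end{theorem}

We do not settle the complex half of Question~\ref{Q:salter}. Theorem~\ref{T:pA} says only that these two topological features of holomorphic families cannot decide it.

Salter also asked for better bounds on the largest number $N(d)$ of fiberings of a $4$--manifold with Euler characteristic at most $4d$. His lower bound is $2^{(d+2)/6}$. Our construction triples the exponential growth rate.

\begin{theorem}\label{T:growth}
For all $d\geq 1$ we have $N(d)\geq 2^{d/2}$.
\end{theorem}

\subsection{Historical notes and other approaches}

L.~Chen \cite{Chen} used cup products to show that the Atiyah--Kodaira manifold has exactly two fiberings and that one of Salter's manifolds has exactly four. Our count uses an action on a tree instead.

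Our starting point is Salter's construction. He removes the diagonal from two oppositely oriented copies of $\Sigma\times\Sigma$ and glues the resulting boundaries. The two coordinate projections nearly agree near the diagonal, so one may choose between them independently on each copy. He obtains larger examples using covering maps.

The second ingredient comes from the work of A.~E.~Kent and C.~J.~Leininger on atoroidal surface bundles \cite{KL}. Following a suggestion of A.~Wright, they consider the graph of a fixed--point-free homeomorphism $f$ in the configuration space of two points. Their key observation is that when $f$ has infinite order, this graph brings along the whole mapping torus $M_f$, and that forgetting a point leads back to $\pi_1(M_f)$. We use such graphs, and mapping tori also arise when we decide which choices of projections give fiberings. We also use a pseudo-Anosov criterion for two moving points from their proof and, like them, a branched cover that removes the marked points.

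\subsection{Sketch of the proofs}

Let $f$ be a fixed--point-free diffeomorphism of $\Sigma$. The diagonal and the graph of $f$ are disjoint in $\Sigma\times\Sigma$, and each is a section of both projections. The first projection identifies these two surfaces by the identity, and the second identifies them by $f$. So $\Sigma\times\Sigma$ acts as a switch with two positions.

We arrange $n$ switches in a circle, and close the circle up with one application of $f^{-1}$. If $j$ switches are in the second position, then the projections fit together to give a map to the mapping torus of $f^{j-1}$. When $j=1$ we get a fibering. We show that every fibering factors through one of these mapping tori. If $f$ has infinite order, then $3$--manifold topology rules out $j\neq 1$, which leaves $n$ fiberings. The signature is supplied by pieces placed between the switches.

For Theorem~\ref{T:pA} we arrange the switches in a line and find one surface that is a section of all the fiberings at once. It is the graph of a diffeomorphism that does meet the gluing loci, but meets them along circles, where we let it pass into the next copy of $\Sigma\times\Sigma$. This section crosses every reducing curve and has nonzero self-intersection. A cover branched along it has the desired properties.

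\section{Graphs and necks}

Throughout, $\Sigma$ is a closed oriented surface of genus at least two. The graph of a map $g\colon\Sigma\to\Sigma$ is denoted $\Gamma_g$ and is parametrized by $x\mapsto(x,g(x))$. Its self-intersection in $\Sigma\times\Sigma$ is $\deg(g)\chi(\Sigma)$. We write $\Delta$ for the diagonal.

We freely use two facts about the fundamental group of a closed hyperbolic surface. A nontrivial normal subgroup has trivial centralizer, and it has finite index if it is finitely generated.

\subsection{Point pushing}

Pushing a point along loops embeds $\pi_1(\Sigma)$ in the mapping class group of the once--punctured surface \cite{Birman}. The first part of the next lemma is I.~Kra's theorem \cite{Kra}. The second is Wright's lemma in \cite[Section 3]{KL}, and also follows from \cite{IIY}.

\begin{lemma}\label{L:push}
Let $\gamma$ be a loop that fills $\Sigma$.
\begin{enumerate}
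\item Pushing one point along $\gamma$ is pseudo-Anosov on the once--punctured surface.
\item Suppose that $g$ is a fixed--point-free homeomorphism and that $g\gamma$ is not freely homotopic to $\gamma$. Then simultaneously pushing two points along $\gamma$ and $g\gamma$ is pseudo-Anosov on the twice--punctured surface. \qed
\end{enumerate}
\end{lemma}

\subsection{Sums}\label{S:sums}

A \emph{piece} is a closed connected oriented smooth $4$--manifold $X$ together with finitely many disjoint embeddings of $\Sigma$. Each embedded surface comes with a tubular neighborhood and its projection $q$ to $\Sigma$. Replace each point of each embedded surface with its circle of normal directions. The result $X^\circ$ is diffeomorphic to the complement of the tubular neighborhoods. Its boundary components are circle bundles over $\Sigma$ whose Euler numbers are the self-intersections of the surfaces.

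Take finitely many pieces, and pair off all boundary components so that paired components have opposite Euler numbers. Glue each pair by a bundle map that reverses the orientations of the circles and covers a chosen orientation preserving diffeomorphism of $\Sigma$. We always arrange that the result is connected. It is a closed oriented $4$--manifold $E$, which we call a \emph{sum} of the pieces. The glued boundary components are its \emph{necks}. The signatures of paired tubular neighborhoods cancel, and so Novikov additivity gives
\begin{equation}\label{E:novikov}
\sigma(E)=\sum_X\sigma(X).
\end{equation}

A fibering $p\colon X\to\Sigma$ is \emph{adapted} if near each embedded surface it equals $h\circ q$ for some orientation preserving diffeomorphism $h$. It then induces a bundle $X^\circ\to\Sigma$ whose fiber is a surface with boundary. All of our pieces have adapted fiberings. Consequently $\pi_1(E)$ is the fundamental group of a graph of groups, in which each neck group injects as a proper subgroup of the adjacent groups $\pi_1(X^\circ)$. We call the underlying graph the \emph{dual graph}.

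If adapted fiberings of the pieces agree on all the necks, then they form a fibering of $E$. When the dual graph is a tree, this can be arranged for any choice of adapted fiberings by composing each with a diffeomorphism of $\Sigma$.

\subsection{Switches}

\begin{lemma}\label{L:switch}
Let $g_1,\ldots,g_r$ be orientation preserving diffeomorphisms of $\Sigma$ with disjoint graphs. There are tubular neighborhoods of the graphs and adapted fiberings $p_1,p_2\colon\Sigma\times\Sigma\to\Sigma$ such that
\[
p_1=q \quad\text{and}\quad p_2=g_i\circ q \qquad\text{near }\Gamma_{g_i}.
\]
They are joined to the two coordinate projections by paths of fiberings that are constant on the graphs.
\end{lemma}

\begin{proof}
Fix a Riemannian metric on $\Sigma$ and a small $\delta>0$. For $g=g_i$, use the coordinates
\begin{equation}\label{E:coordinates}
(z,v)\longmapsto\big(\exp_z(-v),\,g(\exp_z v)\big),\qquad v\in T_z\Sigma,\quad |v|<3\delta,
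\end{equation}
near $\Gamma_g$, and let $q(z,v)=z$. Choose a smooth function $\lambda\colon[0,\infty)\to[0,1]$ that is $0$ on $[0,\delta]$ and $1$ on $[2\delta,\infty)$. Set
\begin{equation}\label{E:projections}
p_1(z,v)=\exp_z\big(-\lambda(|v|)v\big),\qquad p_2(z,v)=g\big(\exp_z(\lambda(|v|)v)\big),
\end{equation}
and let $p_1$ and $p_2$ be the coordinate projections elsewhere.

Vary $z$ and carry $v$ along by parallel transport. Then $\lambda(|v|)$ is constant, and the derivative of $\exp_z(\pm\lambda(|v|)v)$ is close to parallel transport when $\delta$ is small. So $p_1$ and $p_2$ are submersions, and hence bundle projections. The same is true all along the linear path from $\lambda$ to the constant function $1$.
\end{proof}

We call such a piece, with either orientation, a \emph{switch}. Suppose that two fiberings of a sum restrict to $p_1$ and $p_2$ on some switch, up to diffeomorphisms of $\Sigma$. Then each maps the fiber subgroup of the other onto $\pi_1(\Sigma)$. In particular, they are distinct.

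\subsection{A model surface}\label{S:model}

Start with the torus $\RR/2\pi\ZZ\times\RR/3\ZZ$, with coordinates $(\theta,t)$. Let
\[
\tau(\theta,t)=(\theta+\pi,t)\qquad\text{and}\qquad A=\{0\leq t\leq1\}.
\]
Choose a small disk away from the annulus $A$. Replace this disk and its $\tau$--image with two copies of a one--holed surface of positive genus. This produces a surface $\Sigma$ of any desired odd genus at least three, on which $\tau$ is a free orientation preserving involution.

The coordinate $\theta$ on $A$ extends to a smooth map
\[
\theta\colon\Sigma\to\RR/2\pi\ZZ\qquad\text{with}\qquad\theta\circ\tau=\theta+\pi.
\]
We give $\Sigma$ a $\tau$--invariant metric that equals $d\theta^2+dt^2$ near $A$.

Let $T_c$ be a Dehn twist about a nonseparating curve $c$, supported in one of the two inserted surfaces, and put
\[
f=\tau\circ T_c .
\]
If $x$ lies in the support of $T_c$, then $f(x)$ lies in the other inserted surface. Otherwise $f(x)=\tau(x)$. So $f$ has no fixed points. Since $f^2=T_{\tau c}T_c$, it has infinite order in $\Mod(\Sigma)$.

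Finally, define $w\colon\Sigma\to A\subset\Sigma$ by
\[
w(x)=\big(\theta(x)+\tfrac\pi2,\ \tfrac12\big).
\]
Comparing values of $\theta$ shows that $\Delta$, $\Gamma_\tau$, and $\Gamma_w$ are pairwise disjoint. The map $w$ has degree zero, and its image on fundamental groups is cyclic. (Retracting to a circle and rotating is a familiar way to add a point to a configuration; compare \cite{GG}.)

\section{The mapping torus representation}

Let $E$ be a sum whose dual graph has exactly one cycle, and choose an adapted fibering of each piece. After composing with diffeomorphisms of $\Sigma$, we may assume that these agree on all necks but one neck of the cycle. On that neck they differ by a diffeomorphism $h$, which we call the \emph{holonomy} of the choice. If $h$ is the identity, then we have a fibering of $E$. In general we have a map to the mapping torus $M_h$.

\begin{proposition}\label{P:torus}
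There is a surjection $\Phi\colon\pi_1(E)\to\pi_1(M_h)$ whose kernel is normally generated by the fiber subgroups of the chosen bundles $X^\circ\to\Sigma$.
\end{proposition}

\begin{proof}
The quotient of each vertex group by its fiber subgroup is $\pi_1(\Sigma)$. A neck group meets the fiber subgroup on either side in the cyclic group generated by its circle fiber, and it maps onto the quotient on either side. So killing the fiber subgroups leaves a graph of groups in which every vertex and edge group is $\pi_1(\Sigma)$ and every edge map is an isomorphism. The composition around the cycle is induced by $h^{\pm1}$.
\end{proof}

We need the following theorem of J.~Hempel and W.~Jaco \cite{HempelJaco}, \cite[Theorem 11.1]{Hempel}, in which P.~Scott's theorem \cite{Scott} lets us assume only finite generation. If $M$ is a closed orientable aspherical $3$--manifold and $K$ is a nontrivial finitely generated normal subgroup of infinite index in $\pi_1(M)$, then either $K\cong\ZZ$ or $\pi_1(M)/K$ is virtually cyclic.

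\begin{lemma}\label{L:seifert}
Let $C$ be a closed hyperbolic surface, and suppose that there is a surjection $\pi_1(M_h)\to\pi_1(C)$ with finitely generated kernel $K$. Then $h$ has finite order in $\Mod(\Sigma)$. If $h$ is the identity, then $K$ is the center of $\pi_1(M_h)=\pi_1(\Sigma)\times\ZZ$.
\end{lemma}

\begin{proof}
The kernel is nontrivial, as $\pi_1(M_h)$ has cohomological dimension three. So $K\cong\ZZ$. Then $K\cap\pi_1(\Sigma)$ is a cyclic normal subgroup of $\pi_1(\Sigma)$, and hence is trivial. It follows that a generator of $K$ commutes with $\pi_1(\Sigma)$ and has nonzero degree $j$ over the circle. Therefore $h^j$ is trivial in $\Mod(\Sigma)$.

If $h$ is the identity, then $K$ lies in the $\ZZ$ factor. It is the whole factor because $\pi_1(C)$ is torsion--free.
\end{proof}

The next lemma is what forces an unknown fibering to factor through some $\Phi$.

\begin{lemma}\label{L:necks}
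Let $E$ be a sum with at least one neck of nonzero Euler number, and let $\rho\colon\pi_1(E)\to\pi_1(C)$ be induced by any fibering. Then the image under $\rho$ of every neck group has finite index. Moreover, for every piece $X$, the restriction of $\rho$ to $\pi_1(X^\circ)$ factors through $\pi_1(X)$.
\end{lemma}

\begin{proof}
Let $G=\pi_1(E)$, and let $K=\ker\rho$, a closed surface group. The action of $G$ on the Bass--Serre tree $T$ is minimal, because every edge group is proper in the adjacent vertex groups.

Suppose that $K$ contains no hyperbolic element. Being finitely generated, it fixes a point \cite{Serre}. Its fixed set is a $G$--invariant subtree, and so is all of $T$. Then $K$ is a normal subgroup of the fundamental group of a neck with nonzero Euler number. It meets the center of that group trivially, so it projects injectively onto a finitely generated normal subgroup of $\pi_1(\Sigma)$. This subgroup has finite index. The circle bundle therefore has a section over a finite cover of $\Sigma$, which is impossible.

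So $K$ contains a hyperbolic element. Its minimal subtree is $G$--invariant, and so equals $T$. A finitely generated group acts cocompactly on its minimal subtree \cite[Section 7]{Bass}. Hence there are finitely many double cosets in $K\backslash G/G_e$ for each neck group $G_e$. This says that $\rho(G_e)$ has finite index.

The circle fiber of the neck is central in $G_e$, so its image under $\rho$ is trivial. These circles normally generate the kernel of $\pi_1(X^\circ)\to\pi_1(X)$.
\end{proof}

\section{A circle of switches}

\subsection{The pieces}

The signature will come from the following bundles.

\begin{lemma}\label{L:Z}
Let $m$ be an integer. If the genus of $\Sigma$ is large enough, then there is a fibering $Z_m\to\Sigma$ such that
\begin{enumerate}
\item $\sigma(Z_m)=4m$,
\item there is a section of self-intersection zero, and
\item no nonzero class in the first rational cohomology of the fiber is invariant under the monodromy.
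\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be a closed surface of large genus, and let $\mathcal M$ be the mapping class group of the complement of an open disk in $S$, fixing the boundary pointwise. The signature homomorphism on $H_2(\Mod(S);\ZZ)$ has image $4\ZZ$ \cite{Meyer}, and $H_2(\mathcal M;\ZZ)\to H_2(\Mod(S);\ZZ)$ is onto by J.~Harer's stability theorem \cite{Harer}. So some homomorphism from a closed surface group to $\mathcal M$ defines a bundle of signature $4m$. The center of the disk gives a section with trivial normal bundle.

Add a handle to the base, sending one of its generators to $1$ and the other to an element acting as $-I$ on $H_1(S)$. This does not change the class in $H_2(\mathcal M;\ZZ)$, and it ensures (3). Further handles with trivial monodromy raise the genus of the base to any larger value.
\end{proof}

Fix $n\geq1$ and $m$. Let $\Sigma$, $\tau$, $f$, and $w$ be as in Section~\ref{S:model}, with the genus large enough for $Z_m$ and $Z_0$ to exist. For $i=1,\ldots,n$ we take three pieces.
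\begin{itemize}
\item $X_i$ is the switch $\Sigma\times\Sigma$ with the surfaces $\Delta$ and $\Gamma_f$. Both have self-intersection $\chi(\Sigma)$.
\item $R_i$ is $\Sigma\times\Sigma$ with the reversed orientation, with the surfaces $\Delta$, $\Gamma_\tau$, and $\Gamma_w$. Their self-intersections are $-\chi(\Sigma)$, $-\chi(\Sigma)$, and $0$. We choose tubular neighborhoods to which the first coordinate projection is adapted.
\item $Y_i$ is $Z_m$ if $i=1$ and is $Z_0$ otherwise. Its surface is the section from Lemma~\ref{L:Z}, with a tubular neighborhood to which the bundle projection is adapted.
\end{itemize}

Glue $\Gamma_f\subset X_i$ to $\Delta\subset R_i$, and glue $\Gamma_w\subset R_i$ to the section of $Y_i$. For $i<n$, glue $\Gamma_\tau\subset R_i$ to $\Delta\subset X_{i+1}$. All of these gluings cover the identity of $\Sigma$. Finally, glue $\Gamma_\tau\subset R_n$ to $\Delta\subset X_1$ so that the point with parameter $x$ goes to the point with parameter $f(x)$.

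Call the resulting sum $E$. Its dual graph is a cycle with $n$ pendant edges, and $\sigma(E)=4m$ by \eqref{E:novikov}.

\subsection{Counting the fiberings}

Given $\epsilon$ in $\{1,2\}^n$, choose $p_{\epsilon_i}$ on $X_i$, the first coordinate projection on $R_i$, and the bundle projection on $Y_i$. Let $|\epsilon|$ be the number of indices with $\epsilon_i=2$.

By Lemma~\ref{L:switch}, crossing $X_i$ from $\Delta$ to $\Gamma_f$ changes the identification of the neck's base with $\Sigma$ by the identity if $\epsilon_i=1$, and by $f$ if $\epsilon_i=2$. Crossing $R_i$ changes nothing. Taking the last gluing into account, the holonomy is
\[
h_\epsilon=f^{|\epsilon|-1}.
\]
Let $\Phi_\epsilon\colon\pi_1(E)\to\pi_1(M_{h_\epsilon})$ be the surjection of Proposition~\ref{P:torus}.

\begin{proof}[Proof of Theorem~\ref{T:exact}]
Each of the $n$ choices with $|\epsilon|=1$ has trivial holonomy, and so gives a fibering $P_\epsilon$ of $E$. Any two of them differ on some switch, so they are distinct.

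Now let $\rho\colon\pi_1(E)\to\pi_1(C)$ come from an arbitrary fibering. By Lemma~\ref{L:necks}, it induces a homomorphism on the fundamental group of each closed piece, and each of the embedded surfaces has image of finite index. We examine the three kinds of piece.

For $X_i$, the images of the two factors of $\pi_1(\Sigma)\times\pi_1(\Sigma)$ are commuting normal subgroups that generate a finite index subgroup of $\pi_1(C)$. So exactly one of them is trivial. That is, $\rho$ kills the fiber subgroup of $p_{\epsilon_i}$ for a unique $\epsilon_i$.

For $R_i$, the same argument shows that $\rho$ factors through one of the coordinate projections. It cannot be the second, for then $\Gamma_w$ would have cyclic image.

For $Y_i$, the image of the fiber subgroup is finitely generated, and it is normal in a finite index subgroup of $\pi_1(C)$. If it were nontrivial, it would have finite index. Any nonzero class in $H^1(C;\QQ)$ would then pull back to a nonzero invariant class on the fiber, contrary to Lemma~\ref{L:Z}. So $\rho$ kills this fiber subgroup too.

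We conclude that $\rho=\bar\rho\circ\Phi_\epsilon$ for some $\epsilon$ and some surjection
\[
\bar\rho\colon\pi_1(M_{h_\epsilon})\to\pi_1(C).
\]
The kernel of $\bar\rho$ is $\Phi_\epsilon(\ker\rho)$, which is finitely generated. Since $f$ has infinite order, Lemma~\ref{L:seifert} gives $|\epsilon|=1$. It also shows that $\ker\rho$ is the preimage under $\Phi_\epsilon$ of the center of $\pi_1(\Sigma)\times\ZZ$.

This argument applies in particular to the fibering $P_\epsilon$, and returns the same $\epsilon$. So $\ker\rho$ is the fiber subgroup of $P_\epsilon$.
\end{proof}

\section{Pseudo-Anosov monodromy}

\subsection{A line of switches}

Let $\Sigma$, $\tau$, $A$, and $\theta$ be as in Section~\ref{S:model}, and fix $k\geq1$. Let $X_0,\ldots,X_k$ be copies of $\Sigma\times\Sigma$, where $X_i$ has the product orientation for even $i$ and the opposite one for odd $i$. For $1\leq j\leq k$, the $j$th neck joins $X_{j-1}$ to $X_j$ along the graph of $\tau^{j-1}$ in both. So the necks alternate between $\Delta$ and $\Gamma_\tau$, and the two end pieces have one neck each.

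We glue by the antipodal map of the normal circles. Explicitly, a neighborhood of the $j$th neck has coordinates $(z,u,r)$, where $u$ is a unit vector at $z$ and $|r|<3\delta$. This triple is the point $(z,ru)$ of \eqref{E:coordinates}, taken in $X_j$ if $r>0$ and in $X_{j-1}$ if $r<0$.

Call the sum $E$. We have $\sigma(E)=0$ by \eqref{E:novikov}. The identity maps of the pieces define a smooth map
\[
\kappa\colon E\to\Sigma\times\Sigma
\]
that sends the $j$th neck to the graph of $\tau^{j-1}$.

The dual graph is a tree. So each $\epsilon$ in $\{1,2\}^{\{0,\ldots,k\}}$ gives a fibering $P_\epsilon\colon E\to\Sigma$, which on $X_i^\circ$ is $p_{\epsilon_i}$ followed by a power of $\tau$. These $2^{k+1}$ fiberings are distinct.

\subsection{A common section}

Choose a smooth function $\omega\colon[0,1]\to[\pi,(2k+3)\pi]$ that equals $\pi$ near $0$, equals $(2k+3)\pi$ near $1$, and has positive derivative wherever it takes any other value. Define a diffeomorphism $F$ of $\Sigma$ by
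\[
F(\theta,t)=(\theta+\omega(t),t)\ \text{ on }A,\qquad F=\tau\ \text{ off }A.
\]

We lift the graph of $F$ through $\kappa$ to a map $s\colon\Sigma\to E$. Off $A$, the point $s(x)$ lies in $X_0$. As $t$ increases across $A$, it passes
\begin{itemize}
\item from $X_{j-1}$ into $X_j$ when $\omega(t)=(j+1)\pi$, and
\item from $X_j$ back into $X_{j-1}$ when $\omega(t)=(2k+3-j)\pi$.
\end{itemize}
Both values are congruent to $(j-1)\pi$ modulo $2\pi$, so at these times the graph of $F$ does lie on the graph of $\tau^{j-1}$. At all other times it avoids the gluing loci of the piece it is in.

Let $\omega_0$ be one of these two values. Near the corresponding circle, the graph of $F$ is given in the coordinates \eqref{E:coordinates} by
\[
z=\Big(\theta+\frac{\omega(t)-\omega_0}{2},\,t\Big),\qquad v=\frac{\omega(t)-\omega_0}{2}\,\partial_\theta .
\]
So $s$ is smooth there, with $u=\partial_\theta$ on the way out and $u=-\partial_\theta$ on the way back.

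\begin{lemma}\label{L:section}
For every $\epsilon$, the map $P_\epsilon\circ s$ is a diffeomorphism of $\Sigma$ that preserves $A$ and its coordinate $t$. The surface $s(\Sigma)$ has self-intersection $\chi(\Sigma)$.
\end{lemma}

\begin{proof}
Off $A$, and near $\partial A$, the map $P_\epsilon\circ s$ is a fixed power of $\tau$. On $A$ the metric is flat, the vector $v$ above is horizontal, and $\tau$ is a rotation. So \eqref{E:projections} shows that
\[
P_\epsilon\circ s(\theta,t)=(\theta+\psi(t),t)
\]
for some smooth function $\psi$. This proves the first statement.

For the second, compare $s(\Sigma)$ with $\Gamma_\tau\subset X_0$, whose self-intersection is $\chi(\Sigma)$. The two surfaces agree except over the interior of $A$. Simultaneous rotation of both coordinates is a free circle action on a neighborhood in $E$ of the two annuli where they differ, and it preserves each annulus.

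An invariant normal field on either annulus is determined by its values along one arc. So each annulus has a nowhere zero invariant normal field, and these fields may be chosen to agree near the boundary. Extend them by a single generic normal field on the common part of the surfaces. The two resulting fields have the same zeros.
\end{proof}

We now regard $s(\Sigma)$ as a section of each $P_\epsilon$. It marks a point $y$ in the fiber $S$.

\begin{proposition}\label{P:marked}
For every $\epsilon$, the monodromy $\pi_1(\Sigma)\to\Mod(S)$ of $P_\epsilon$ is injective, and the marked monodromy of some loop is pseudo-Anosov on $S-\{y\}$.
\end{proposition}

\begin{proof}
The necks meet $S$ in separating curves $c_1,\ldots,c_k$, which cut $S$ into subsurfaces $S_0,\ldots,S_k$. Collapse their boundary circles to punctures. By Lemma~\ref{L:switch}, the monodromy of a loop $\gamma$ acts on $S_0$ and on $S_k$ by pushing one point along $\gamma$ or $\tau\gamma$. It acts on each of the others by pushing two points along $\gamma$ and $\tau\gamma$. The action on $S_0$ already shows that the monodromy is injective.

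Choose a homology class $a$ that crosses $A$ a nonzero algebraic number $\ell$ of times and satisfies $\tau_*a\neq\pm a$. For example, add the class of $c$ to that of a vertical circle of the torus. Let $\gamma$ be a filling loop in this class, which one obtains by multiplying any representative by a high power of a null-homologous filling loop.

By Lemma~\ref{L:push}, the monodromy of $\gamma$ is pseudo-Anosov on every $S_i$. So it has infinite order, and $c_1,\ldots,c_k$ are the only essential simple closed curves in $S$ with finite orbit.

Suppose that the marked monodromy of $\gamma$ is not pseudo-Anosov. Then that of some $\gamma^N$, with $N\geq1$, is represented by a homeomorphism that fixes $y$ and preserves an essential curve $c'$ of $S-\{y\}$. As there is only one marked point, $c'$ is essential in $S$. So it is isotopic in $S$ to some $c_j$.

The $j$th neck separates $E$ into subbundles $E^-$ and $E^+$, where $E^-$ contains $X_0^\circ$. Write $S^\pm$ for their fibers. Let $\beta$ in $\pi_1(E,y)$ be the lift of $\gamma^N$ to the section. We claim that $\beta$ is conjugate into $\pi_1(E^-)$ or $\pi_1(E^+)$.

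Conjugation by $\beta$ induces the marked monodromy, or its inverse, on $\pi_1(S,y)$. So $\beta$ normalizes the fundamental group of the component of $S-c'$ that contains $y$. After conjugating, we may assume that it normalizes $\pi_1(S^*)$, where $*$ is one of the two signs. Since $E^*$ is a subbundle, we may write $\beta=\beta_1\beta_2$ with $\beta_1$ in $\pi_1(S)$ and $\beta_2$ in $\pi_1(E^*)$. Then $\beta_1$ normalizes $\pi_1(S^*)$, which is its own normalizer in $\pi_1(S)$. So $\beta$ lies in $\pi_1(E^*)$, proving the claim.

To reach a contradiction we subtract the positions of the two points; compare the key lemma of \cite{KL}. Define $\Theta\colon E\to\RR/2\pi\ZZ$ by
\[
\Theta(e)=\theta(x_2)-\theta(x_1),\qquad\text{where }\kappa(e)=(x_1,x_2).
\]
This function is constant on the $j$th neck. We may therefore define a continuous map $\Theta^\pm$ that equals $\Theta$ on $E^\pm$ and is constant on $E^\mp$. The induced homomorphism $\eta^\pm\colon\pi_1(E)\to\ZZ$ vanishes on $\pi_1(E^\mp)$.

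Now $\Theta\circ s$ equals $\omega(t)$ on $A$ and is constant elsewhere. In one crossing of $A$, the function $\omega$ increases by $2\pi(k+1)$. Of this increase, $2\pi(k+1-j)$ takes place while $s$ is in $E^+$, and the remaining $2\pi j$ while it is in $E^-$. By Lemma~\ref{L:section}, the loop $(P_\epsilon\circ s)^{-1}\gamma$ crosses $A$ algebraically $\ell$ times. Hence
\[
\eta^+(\beta)=N\ell\,(k+1-j)\qquad\text{and}\qquad\eta^-(\beta)=N\ell j .
\]
Neither number is zero, which contradicts the claim.
\end{proof}

\subsection{Branched covers}

The following is a version of Kodaira's construction \cite{Kodaira}; see also \cite{Morita}. We include the short proof.

\begin{lemma}\label{L:cover}
There is a finite regular branched cover $b\colon\widehat E\to E$, branched over $s(\Sigma)$, with branching index two at every point above $s(\Sigma)$.
\end{lemma}

\begin{proof}
Let $\mu$ be a meridian of $s(\Sigma)$, and let $G$ be the quotient of $\pi_1(E-s(\Sigma))$ by the normal closure of $\mu^2$. Any one of the fiberings gives an exact sequence
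\[
1\to\Lambda\to G\to\pi_1(\Sigma)\to1,
\]
where $\Lambda$ is the Fuchsian group of the orbifold $S$ with a cone point of order two at $y$.

Choose a torsion--free characteristic subgroup $\Lambda_0$ of finite index in $\Lambda$, and let $Q=\Lambda/\Lambda_0$. The centralizer of $Q$ in $G/\Lambda_0$ has finite index, and it is a central extension of a closed surface group by the center of $Q$. This extension splits over any cover of the surface whose degree is divisible by $|Q|$. So $G/\Lambda_0$ has a finite index subgroup that meets $Q$ trivially.

The normal core of the preimage of this subgroup in $G$ does not contain $\mu$. The corresponding cover of $E-s(\Sigma)$ completes to the required branched cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:pA}]
Choose $k$ with $2^{k+1}\geq n$, and let $b\colon\widehat E\to E$ be as in Lemma~\ref{L:cover}. Each $P_\epsilon\circ b$ is a submersion, since $P_\epsilon$ is already a submersion on $s(\Sigma)$. It therefore factors as a fibering $\widehat P_\epsilon$ with connected fiber $\widehat S$, followed by a finite unbranched cover of $\Sigma$. The map $\widehat S\to S$ is a branched cover, with branching index two at every point above $y$. The monodromies of $\widehat P_\epsilon$ are lifts of marked monodromies of $P_\epsilon$.

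The image of $\pi_1(\widehat S)$ has finite index in $\pi_1(S)$. If $\epsilon'\neq\epsilon$, then $P_{\epsilon'}$ maps $\pi_1(S)$ onto $\pi_1(\Sigma)$, and so $\widehat P_{\epsilon'}$ is nontrivial on $\pi_1(\widehat S)$. Thus the fiberings $\widehat P_\epsilon$ are distinct.

Suppose that a loop has trivial monodromy for $\widehat P_\epsilon$. The monodromy of its image in $\Sigma$ then agrees with an inner automorphism on a finite index subgroup of $\pi_1(S)$. Roots are unique in a surface group, so this monodromy is inner on all of $\pi_1(S)$. By Proposition~\ref{P:marked}, the loop is trivial. So the monodromy of $\widehat P_\epsilon$ is injective.

A power of the loop $\gamma$ from Proposition~\ref{P:marked} lifts to the base of $\widehat P_\epsilon$. Its monodromy is a lift of a pseudo-Anosov map of $S-\{y\}$. The invariant foliations lift with at least two prongs at each point above $y$, and so this lift is pseudo-Anosov on the closed surface $\widehat S$.

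It remains to compute the signature. For a surface bundle over a surface with vertical Euler class $e$, the signature theorem gives $3\sigma=e^2$; see \cite{Atiyah,Morita}. Let $e$ be this class for $P_\epsilon$, and let $[s]$ be the class dual to $s(\Sigma)$. Then
\[
e^2=3\sigma(E)=0\qquad\text{and}\qquad e\cdot[s]=[s]^2=\chi(\Sigma),
\]
by Lemma~\ref{L:section}. By the Riemann--Hurwitz formula, the vertical Euler class of $\widehat P_\epsilon$ is rationally $b^*(e-\frac12[s])$. Therefore
\[
3\sigma(\widehat E)=\deg(b)\,\big(e-\tfrac12[s]\big)^2=-\tfrac34\deg(b)\,\chi(\Sigma)>0.\qedhere
\]
\end{proof}

\begin{remark}
We claim only a lower bound for the number of fiberings of $\widehat E$, and we make no claim that $\widehat E$ is atoroidal. In view of \cite{KL}, it is natural to ask whether an atoroidal $4$--manifold can have three fiberings.
\end{remark}

\section{The number of fiberings and the Euler characteristic}

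A switch needs only a diffeomorphism without fixed points, and not a free group action. Such diffeomorphisms exist already in genus two.

\begin{proof}[Proof of Theorem~\ref{T:growth}]
Take the sphere with cone points of orders $2,2,3,3$, and map the corresponding generators of its orbifold group to $3,3,2,4$ in $\ZZ/6\ZZ$. The associated cover is a closed surface $\Sigma$ of genus two. All point stabilizers in the deck group have order at most three, and so a generator $g$ of the deck group has no fixed points.

Join $k+1$ alternately oriented copies of $\Sigma\times\Sigma$ in a line, with necks alternating between $\Delta$ and $\Gamma_g$. The dual graph is a tree, so Section~\ref{S:sums} and Lemma~\ref{L:switch} provide $2^{k+1}$ distinct fiberings of the sum $E$. Each has base of genus $2$ and fiber of genus $2(k+1)$, and so
\[
\chi(E)=4(2k+1).
\]
Given $d\geq 1$, take the largest $k\geq0$ with $2k+1\leq d$. Then $k+1\geq d/2$.
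\end{proof}

\end{document}
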